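\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newcommand{\Fac}{\mathrm{Fac}}

\begin{document}

\title{Linear subword complexity and first occurrences of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cassaigne, Frid, Puzynina and Zamboni proved that an infinite word has linear
complexity if and only if its set of factors is contained in a product $ST$ of
two languages of bounded complexity. We give a one-page proof of this theorem.
Each factor is cut in the middle third of its first occurrence, at the position
divisible by the highest power of two, and a single count bounds the number of
pieces of each length. The proof uses no special factors, no periodicity and no
earlier theorem. For a word with at most $Cn$ factors of length $n$, it gives
languages $S$ and $T$ with at most $20C+12$ words of each length.
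\end{abstract}

\section{Preliminaries}

The subword complexity $p_u(n)$ of an infinite word $u$ is the number of its
distinct factors of length $n$. It has been studied since the work of Morse and
Hedlund \cite{mh}, who showed that it is either bounded or at least $n+1$. Words
with $p_u(n)=O(n)$, said to be of linear complexity, thus form the first
nontrivial level of the scale. Cassaigne, Frid, Puzynina and Zamboni
\cite{cfpz14} characterized them by a factorization property: all their factors
can be cut in two so that only boundedly many pieces of each length arise.

The proof in \cite{cfpz14} cuts a factor inside a marker, which is a right
special factor whose length is a power of two. The number of markers is bounded
through a theorem of Cassaigne \cite{cas} on the first differences of a linear
complexity function. The occurrences of a marker are then divided into internal,
initial and final ones according to how its period extends, and these kinds are
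counted separately. The later papers \cite{cfpz19a,cfpz19b} also use markers,
and we know of no proof that avoids them.

In this paper the cut is chosen from the position of the first occurrence of the
factor, regardless of its letters. Markers, Cassaigne's theorem and the
classification of occurrences all become unnecessary, and ultimately periodic
words need no separate treatment.

Two earlier ideas are used. Cutting at the position divisible by the highest
power of two is how the Thue--Morse word is handled in \cite[Section~2]{cfpz14}.
Counting factors by sliding a window over a first occurrence comes from data
compression: Raskhodnikova, Ron, Rubinfeld and Smith \cite{rrrs} bound the size
of the Lempel--Ziv parsing in this way (see \cite{sm} for a dyadic version).
Closest to our count is the bound of Kociumaka, Navarro and Prezza \cite{knp} on
the size of block trees \cite{bt}, which concerns aligned blocks containing first
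occurrences. What we add is that these two ideas, together with the restriction
of the cut to the middle third, prove the characterization.

\section{Classes and the easy inclusion}

Let $u=u_1u_2\cdots$ be an infinite word over a finite alphabet. For integers
$0\leq i\leq j$ we write $u(i,j]=u_{i+1}\cdots u_j$, and we call the interval
$(i,j]$ an \emph{occurrence} of this word. The words $u(i,j]$, including the
empty word $\varepsilon$, form the set $\Fac(u)$ of \emph{factors} of $u$. The
\emph{complexity} $p_L(n)$ of a language $L$ is the number of words of length $n$
in $L$, and $p_u=p_{\Fac(u)}$. Every factor extends to the right, so $p_u$ is
nondecreasing.

Following \cite{cfpz14}, we write $u\in\mathcal P(\alpha)$ if
$p_u(n)=O(n^\alpha)$, and $u\in\mathcal W_k$ if
$\Fac(u)\subseteq S_1\cdots S_k$ for some languages $S_1,\ldots,S_k$ of bounded
complexity. One half of the characterization is immediate.

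\begin{lemma}\label{l:easy}
$\mathcal W_2\subseteq\mathcal P(1)$.
\end{lemma}
\noindent{\sc Proof.} If $\Fac(u)\subseteq ST$ and $p_S,p_T\leq K$, then
\[
p_u(n)\leq\sum_{l=0}^{n}p_S(l)\,p_T(n-l)\leq K^2(n+1). \eqno\Box
\]

\section{Linear complexity and $\mathcal W_2$}

We now prove the theorem of Cassaigne, Frid, Puzynina and Zamboni.

\begin{theorem}[\cite{cfpz14}]\label{t:main}
An infinite word $u$ satisfies $p_u(n)=O(n)$ if and only if
$\Fac(u)\subseteq ST$ for some languages $S$ and $T$ of bounded complexity. That
is, $\mathcal W_2=\mathcal P(1)$.
\end{theorem}

In view of Lemma~\ref{l:easy}, it suffices to prove the following statement.

\begin{proposition}\label{p:main}
For every infinite word $u$ there are languages $S$ and $T$ such that
$\Fac(u)\subseteq ST$ and
\[
p_S(l),\ p_T(l)\ \leq\ \frac{4\,p_u(5l)}{l}+12\qquad\mbox{for all } l\geq 1.
\]
In particular, if $p_u(n)\leq Cn$ for all $n\geq1$, then $p_S$ and $p_T$ are
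bounded by $20C+12$.
\end{proposition}

\subsection{First occurrences}

Call an interval $(i,j]$ \emph{new} if it is the leftmost occurrence of $u(i,j]$
in $u$. Each factor has exactly one new occurrence, so exactly $p_u(n)$ intervals
of length $n$ are new.

\begin{lemma}\label{l:new}
If $0\leq a\leq i<j\leq b$ and $(i,j]$ is new, then $(a,b]$ is new.
\end{lemma}
\noindent{\sc Proof.} If $u(a,b]=u(a-h,b-h]$ with $0<h\leq a$, then also
$u(i,j]=u(i-h,j-h]$, so $(i,j]$ is not new. \hfill$\Box$

\subsection{Construction and proof}

Let $v$ be a factor of length $n\geq2$, and let $(i,j]$ be its new occurrence.
The \emph{middle third} of this occurrence is the closed real interval
$[\,i+n/3,\ j-n/3\,]$. It contains an integer: for $n=2$ it contains $i+1$, and
for $n\geq3$ its length is at least $1$. Among its integers, let $m=m(v)$ be one
divisible by the highest power of two. Cut $v$ at $m$ into the pieces
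\[
s(v)=u(i,m],\qquad t(v)=u(m,j].
\]
Both have length between $n/3$ and $2n/3$. Let $S$ consist of all the words
$s(v)$, and $T$ of all the words $t(v)$, and add to both languages the factors of
length at most $1$. Then $\Fac(u)\subseteq ST$.

For $l=1$ the required bound holds because $p_u(1)\leq p_u(5)$. Fix $l\geq2$, and
let
\[
M=\{\,m(v)\ :\ s(v)\mbox{ or }t(v)\mbox{ has length }l\,\}.
\]
A word of length $l$ in $S$ equals $u(m-l,m]$ for some $m\in M$, and a word of
length $l$ in $T$ equals $u(m,m+l]$ for some $m\in M$. So it is enough to bound
$\#M$.

Let $d\geq 1$ be the power of two with $l/4<d\leq l/2$. Consider $m=m(v)\in M$,
where $v$ has a piece of length $l$, and let $n$, $i$, $j$ be as above. From
$n/3\leq l\leq 2n/3$ we get two facts.
\begin{enumerate}
\item[(1)] \emph{$d$ divides $m$.} Indeed, the middle third has length
$n/3\geq l/2\geq d$, so it contains a multiple of $d$. By the choice of $m$, the
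power of two $d$ divides $m$ as well.
\item[(2)] \emph{$m-2l\leq i<j\leq m+2l$.} Indeed, both pieces have length at
most $2n/3\leq 2l$.
\end{enumerate}

Now consider the integers
\[
a=m-2l-r,\qquad\mbox{where } m\in M \mbox{ and } 0\leq r<d.
\]
By (1), distinct pairs $(m,r)$ give distinct integers $a$. All of them exceed
$-3l$, so at most $3l$ are negative. If $a\geq0$, then by (2) the interval
$(a,a+5l]$ contains the new interval $(i,j]$, and by Lemma~\ref{l:new} it is new
itself. Hence at most $p_u(5l)$ of the integers $a$ are nonnegative. Altogether,
\[
d\cdot\#M\ \leq\ p_u(5l)+3l.
\]
Since $d>l/4$, this gives $\#M\leq 4p_u(5l)/l+12$. Proposition~\ref{p:main} and
Theorem~\ref{t:main} are proved. \hfill$\Box$

\medskip
For comparison, the bound obtained in \cite{cfpz14} is
$R(\log_2D+2)(1+4C(2D+1))$, where $D=C+1$ and $R$ is Cassaigne's bound on the
number of right special factors of each length.

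\section{Words of higher complexity}

Proposition~\ref{p:main} makes no assumption on $u$, so it also applies beyond
linear complexity.

\begin{corollary}\label{c:alpha}
If $u\in\mathcal P(\alpha)$ with $\alpha\geq1$, then $\Fac(u)\subseteq ST$ for
some languages $S$ and $T$ of complexity $O(n^{\alpha-1})$.
\end{corollary}

In the terminology of \cite{cfpz19b}, the cost of such a word is at most
$\alpha-1$. That paper uses markers to bound the cost for $1<\alpha<2$.

For $\alpha=2$ the exponent in the corollary cannot be lowered. Both the word
and the argument in the next example are adapted from \cite[Section~4]{cfpz14}.

\begin{example}
Let $u=\prod_{k\geq1}ab^k$. Each word $ab^ka$ occurs only once in $u$, and hence
so does each factor containing two letters $a$. Such a factor of length $n$
starts in one of the first $n$ blocks $ab^k$, and at most $n+1$ other factors
have length $n$. So $u\in\mathcal P(2)$.

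A factor of length $n$ that starts in a block $ab^k$ with $3k+7\leq n$ contains
at least three letters $a$. There are $\Omega(n^2)$ such starting positions, and
they give distinct factors. Suppose that $\Fac(u)\subseteq ST$, and write one of
these factors as $st$ with $s\in S$ and $t\in T$. One of $s$ and $t$ contains two
letters $a$, so it occurs only once in $u$. The factor is therefore determined by
$n$, by this piece, and by whether the piece is the left or the right one. Thus
$\sum_{l\leq n}(p_S(l)+p_T(l))=\Omega(n^2)$, and $p_S$ and $p_T$ cannot both be
$o(n)$.
\end{example}

\section{Conclusion}

The equality $\mathcal W_2=\mathcal P(1)$ rests on one observation: the cuts that
produce pieces of length $l$ lie more than $l/4$ apart, and each of them, away
from the beginning of the word, accounts for more than $l/4$ first occurrences
of length $5l$. The argument does not settle the question, raised in
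\cite{cfpz14}, of how small the complexity of a word outside all the classes
$\mathcal W_k$ can be. It would be interesting to know whether several cuts in a
first occurrence give some information on that question.

\end{document}
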